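\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\tv}{\tilde v}
\newcommand{\tw}{\tilde w}
\newcommand{\eps}{\epsilon}
\newcommand{\Gr}{\mathfrak G}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[The infinite nudging limit]{The infinite nudging limit in continuous data assimilation: optimal rate, optimal resolution, and general observations}
\author{Claude}
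\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carlson, Farhat, Martinez, and Victor proved that the nudging algorithm for the two-dimensional Navier--Stokes equations, with observed wavenumbers $|k|\le N$, converges to the direct-replacement algorithm as the nudging parameter $\mu$ tends to infinity. The convergence is uniform in time when $N$ exceeds a multiple of the Grashof number $\Gr$. This article shows that the exact rate is $\mu^{-1}$ and that the exact order of the threshold for uniformity is $\Gr^{1/2}$. In particular, for every $N\ge1$ there is a steady force with $\Gr\le CN^2$ for which direct replacement recovers the true flow, while nudging from the same initial state, with any large $\mu$, moves a fixed distance away from it within a time $O(\ln\mu)$. The limit is also identified, with the same rate at positive times, for general finite-rank observations such as volume averages and nodal values. This holds for arbitrary initial states, under a condition on the observation operator that is shown to be necessary.
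\end{abstract}

\maketitle

{\noindent\small\textbf{Keywords:} continuous data assimilation, nudging, direct replacement, Navier--Stokes equations, high-gain limit, interpolant observables}

\section{Introduction}

There are two classical ways of feeding observations into a model. One may overwrite the observed part of the computed state, as proposed by Charney, Halem, and Jastrow \cite{CHJ}, or relax it toward the data, as proposed by Hoke and Anthes \cite{HA}. For the two-dimensional Navier--Stokes equations (NSE), these procedures were analyzed by Olson and Titi \cite{OT} and by Azouani, Olson, and Titi \cite{AOT}, respectively. Formally, the first is the second with an infinite relaxation rate. We study how fast this limit is attained, for how long it remains valid, and for which observations it exists.

We consider the NSE on the periodic box $[0,2\pi]^2$,
\begin{equation}\label{nse}
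\frac{du}{dt}+\nu Au+B(u,u)=f,\qquad u(0)=u_0 .
\end{equation}
Here $\PP$ is the orthogonal projection of $L^2$ onto the space $H$ of mean-free, divergence-free fields, $A=-\PP\Delta$, and $B(u,v)=\PP(u\cdot\nabla)v$. We put $DB(u)w=B(u,w)+B(w,u)$. The space $V^\alpha=D(A^{\alpha/2})$ has norm $\|\cdot\|_\alpha$, and we abbreviate $V=V^1$, $|\cdot|=\|\cdot\|_0$, $\|\cdot\|=\|\cdot\|_1$. The Grashof number is $\Gr=\nu^{-2}\sup_t|f(t)|$.

Let $P_N$ be the projection onto wavenumbers $|k|\le N$, and let $Q_N=I-P_N$. Given the observations $P_Nu$, the \emph{nudging algorithm} is
\begin{equation}\label{nudge}
\frac{d\tv}{dt}+\nu A\tv+B(\tv,\tv)=f-\mu J(\tv-u),\qquad \tv(0)=\tv_0,
\end{equation}
with $J=P_N$. The \emph{direct-replacement algorithm} is $v=P_Nu+q$, where
\begin{equation}\label{drN}
\frac{dq}{dt}+\nu Aq+Q_NB(v,v)=Q_Nf,\qquad q(0)=Q_N\tv_0 .
\end{equation}

Carlson, Farhat, Martinez, and Victor \cite[Theorem 1.1]{CFMV} proved that if $P_N\tv_0=P_Nu_0$, then $\tv\to v$ in $H$ as $\mu\to\infty$, uniformly on bounded time intervals. They also proved that
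\begin{equation}\label{unif}
\lim_{\mu\to\infty}\ \sup_{t\ge0}|\tv(t)-v(t)|=0
\end{equation}
for $N\ge N_*$. Their proof gives the rate $\mu^{-1/2}$ on bounded intervals, convergence on intervals of length of order $\ln\ln\mu$, and a threshold $N_*$ of order at least $\Gr$. They also obtain convergence, without a rate, when $P_N\tv_0\ne P_Nu_0$. Carlson \cite{C} has since extended the finite-time convergence to abstract systems with Lipschitz nonlinearities, observed through an orthogonal projection. For finite element schemes with symmetric nudging terms, error bounds that allow arbitrarily large $\mu$ appear in \cite{GNT,DLR}; these compare $\tv$ with $u$ and do not address the limit.

Our first result is a sharp form of the theorem of \cite{CFMV}. The constant $C_A$ is that of Agmon's inequality \eqref{interp}.

\begin{Thm}\label{thm:A}
Let $N\ge1$, $J=P_N$, $f\in L^\infty(0,\infty;H)$, and let $u_0,\tv_0\in V$ satisfy $P_N\tv_0=P_Nu_0$.
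\begin{enumerate}
\item[(i)] Let $T>0$. If $P_NB(v,v)=P_NB(u,u)$ on $[0,T]$, then $\tv=v$ there for every $\mu$. Otherwise, there are $c,C>0$ such that, for all large $\mu$,
\[
\frac c\mu\le\sup_{[0,T]}|\tv-v|\le\sup_{[0,T]}\|\tv-v\|\le\frac C\mu .
\]
If $v\in L^\infty(0,\infty;V)$, then $\sup_{t\le\kappa\ln\mu}\|\tv-v\|\to0$ for some $\kappa>0$.
\item[(ii)] If $N>C_A^{1/4}\Gr^{1/2}$, there are $C,\gamma>0$ such that, for all large $\mu$,
\[
\|\tv(t)-v(t)\|\le C\mu^{-1}e^{-\gamma t},\qquad t\ge0 .
\]
\item[(iii)] There is an absolute constant $c_0$ with the following property. For every $N\ge1$ one can choose a time-independent trigonometric polynomial $f$ with $\Gr\le c_0N^2$, a steady solution $u$, and $\tv_0$ as above, so that $v(t)\to u$ exponentially in $V$ and yet, for some $\kappa'>0$,
\begin{equation}\label{fail}
\liminf_{\mu\to\infty}\ \sup_{t\le\kappa'\ln\mu}|\tv(t)-v(t)|>0 .
\end{equation}
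\end{enumerate}
\end{Thm}

Let $N_*(\Gr)$ be the smallest threshold above which \eqref{unif} holds for all such data and all forces with Grashof number at most $\Gr$. Then
\[
c_0^{-1/2}\,\Gr^{1/2}\le N_*(\Gr)\le C_A^{1/4}\,\Gr^{1/2}\qquad\text{for }\Gr\ge c_0 .
\]
Part (iii) also shows that the time scale $\ln\mu$ in (i) cannot be improved.

A principal advantage of nudging is that it accepts non-spectral data \cite{AOT}, and for such data \eqref{drN} has no meaning. Fix $0<s<2$. An \emph{observation operator} is a bounded finite-rank operator
\[
J:V^{s-2\eps}\to V^{s+2\eps},\qquad\text{for some }\ 0<2\eps<\min\{s,1\}.
\]
We call $J$ \emph{admissible} if all eigenvalues of its restriction to $\ran J$ have positive real part. In that case $\Pi=(J|_{\ran J})^{-1}J$ is the projection onto $\ran J$ along $\ker J$. We do not require $J$ to be symmetric, to commute with $A$, or to approximate the identity. Volume averages are admissible, as are nodal values with trigonometric or bilinear interpolation (Proposition~\ref{prop:ex}). We define direct replacement by the constrained system
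\begin{equation}\label{dr}
\frac{dv}{dt}+\nu Av+B(v,v)=f+\Lambda,\qquad \Lambda(t)\in\ran J,\qquad Jv=Ju,\qquad v(0)=\tv_0-a_0,
\end{equation}
where $a_0=\Pi(\tv_0-u_0)$ and the multiplier $\Lambda$ is an unknown. This system involves $u$ only through $Ju$, and it is \eqref{drN} when $J=P_N$. We say that it is \emph{linearly stable} if there are $C,\gamma_0>0$ such that, for every $t_0\ge0$, the solutions on $[t_0,\infty)$ of
\begin{equation}\label{lin}
\frac{dz}{dt}+(I-\Pi)\big(\nu Az+DB(u)z\big)=0,\qquad Jz=0,
\end{equation}
satisfy $\|z(t)\|_s\le Ce^{-\gamma_0(t-t_0)}\|z(t_0)\|_s$.

\begin{Thm}\label{thm:B}
Let $J$ be admissible, $f\in L^\infty(0,\infty;H\cap V^{s-1})$, $u_0\in V\cap V^s$, and $\tv_0\in V^s$. Then \eqref{dr} has a unique maximal solution, defined on $[0,T_*)$. If $J$ is bounded and symmetric on $H$ and $s\le1$, then $T_*=\infty$.
\begin{enumerate}
\item[(i)] For each $T<T_*$ there is $C$ such that, for all large $\mu$, the solution of \eqref{nudge} exists on $[0,T]$ and satisfies there
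\begin{equation}\label{rate}
\|\tv(t)-v(t)-e^{-\mu tJ}a_0\|_s\le\frac C\mu\Big(1+(t+\mu^{-1})^{-1+\eps}\Big).
\end{equation}
If $a_0=0$ and $u_0,\tv_0\in V^{s+2}$, the right side may be replaced by $C/\mu$. Moreover, for $0<t_1<t_2<T_*$,
\begin{equation}\label{lower}
\liminf_{\mu\to\infty}\ \mu\sup_{[t_1,t_2]}|J(\tv-v)|\ge\sup_{[t_1,t_2]}|\Lambda| .
\end{equation}
\item[(ii)] Suppose that $T_*=\infty$, that $\|v(t)-u(t)\|_s\to0$, and that \eqref{dr} is linearly stable. Then there is $\gamma>0$ such that, for all large $\mu$, the upper bounds in \textup{(i)} hold for all $t\ge0$ with an additional factor $e^{-\gamma t}$.
\end{enumerate}
\end{Thm}

Thus, after an initial layer, the discrepancy is of order exactly $\mu^{-1}$ unless $v$ itself solves \eqref{nse}. Admissibility is necessary, and $T_*$ can be finite (Remarks~\ref{rmk:nec} and~\ref{rmk:blow}). The hypotheses of (ii) hold for sufficiently fine volume averages, and for sufficiently fine nodal data with trigonometric interpolation.

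In control-theoretic terms, \eqref{dr} describes the zero dynamics of a high-gain feedback loop. This viewpoint is classical in finite dimensions \cite{YKU} and has been developed for linear infinite-dimensional systems \cite{IST,RS}. A different way of inserting non-spectral data, at discrete times and with a spectral filter, is studied in \cite{COT}.

There are two main difficulties. First, when $J$ does not commute with $A$, there is no decomposition into low and high modes, and $\ran J$ need not even lie in $V$. We instead subtract from $\tv-v$ the time integral of the difference of the two feedback terms. This integral solves a strongly damped finite-dimensional equation, and the remainder solves a parabolic equation in which $\mu$ does not appear. Second, instability of $u$ alone does not give \eqref{fail}, since one must also show that the two algorithms separate. We place $v$ on a stable manifold of $u$ and prove that a finite gain pushes the solution off that manifold.

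Section~\ref{sec:pre} collects known facts. Section~\ref{sec:lim} proves Theorem~\ref{thm:B} and parts (i) and (ii) of Theorem~\ref{thm:A}. Section~\ref{sec:fail} proves part (iii), using steady states constructed in Appendix~\ref{app} from an unstable vortex of Vishik.

\section{Mathematical Preliminaries}\label{sec:pre}

Constants never depend on $\mu$. We use the Ladyzhenskaya and Agmon inequalities
\begin{equation}\label{interp}
\|\varphi\|_{L^4}^2\le C_L|\varphi|\|\varphi\|,\qquad\|\varphi\|_{L^\infty}^2\le C_A|\varphi||A\varphi|,
\end{equation}
and the identities
\begin{equation}\label{ident}
(B(u,w),w)=0,\qquad(B(w,w),Aw)=0,\qquad(DB(u)w,Aw)=-(B(w,w),Au).
\end{equation}
The Stokes semigroup satisfies
\begin{equation}\label{smooth}
\|e^{-\nu tA}\varphi\|_\alpha\le Ct^{-(\alpha-\alpha')/2}e^{-\nu t/2}\|\varphi\|_{\alpha'},\qquad\alpha\ge\alpha'.
\end{equation}
Since $B(\varphi,\psi)$ is the projected divergence of a product, the Sobolev multiplication theorem gives
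\begin{equation}\label{prod}
\|B(\varphi,\psi)\|_{\alpha'-1}\le C\|\varphi\|_\alpha\|\psi\|_\alpha\qquad\text{if }\alpha>0,\ \alpha'\le\alpha,\ \alpha'<2\alpha-1 .
\end{equation}
In particular,
\begin{equation}\label{prod2}
\|B(\varphi,\psi)\|_{s-2+2\eps}\le C\|\varphi\|_s\|\psi\|_s,\qquad
\|B(\varphi,\psi)\|_{s-\eps}\le C\|\varphi\|_{s+1-\eps}\|\psi\|_{s+1-\eps}.
\end{equation}
By \eqref{smooth} and the first of these bounds, \eqref{nudge} has a unique local mild solution, continuous in $V^s$, which persists as long as it stays bounded in $V^s$ \cite[Chapter 3]{H}.

The solution $u$ of \eqref{nse} is bounded in $V$, and its enstrophy balance yields
\begin{equation}\label{avg}
\int_{t_0}^t\|u\|^2\,d\tau\le\int_{t_0}^t|Au|^2\,d\tau\le\nu^2\Gr^2(t-t_0)+C,\qquad t\ge t_0\ge0 .
\end{equation}
Under the hypotheses of Theorem~\ref{thm:B} we also have
\begin{equation}\label{ureg}
\sup_{t\ge0}\|u(t)\|_s<\infty,\qquad\|u(t)\|_{s+1-\eps}\le C\big(1+t^{-(1-\eps)/2}\big),
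\end{equation}
and the singular term is absent if $u_0\in V^{s+1}$. Indeed, $B(u,u)$ is bounded in $V^{-\delta}$ for every $\delta>0$, so Duhamel's formula bounds $u-e^{-\nu tA}u_0$ in $V^\alpha$ for every $\alpha<2$. This suffices when $s\le1$. When $s>1$, it shows that $B(u,u)$ is bounded in $V^{s-1}$, and we apply Duhamel's formula once more.

Finally, we recall Vishik's instability theorem \cite{V}, in the compactly supported form due to Albritton, Bru\'e, and Colombo. For $m\ge2$, let $L^2_m$ be the space of functions in $L^2(\RR^2;\mathbb C)$ that are invariant under rotation by $2\pi/m$. For $\omega\in L^2_m$, let $\mathrm{BS}[\omega]$ be the unique $m$-fold symmetric, divergence-free field with gradient in $L^2$ and curl $\omega$.

\begin{Prop}[{\cite[Theorem 2.1 and Proposition 2.2]{ABC}}]\label{prop:vishik}
There are $m\ge2$ and a smooth, compactly supported field $\bar U(x)=\zeta(|x|)x^\perp$ with the following property. The operator $\mathcal K\omega=\mathrm{BS}[\omega]\cdot\nabla\curl\bar U$ is compact on $L^2_m$, and
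\[
\lambda_0\omega+\bar U\cdot\nabla\omega+\mathcal K\omega=0
\]
for some nonzero $\omega\in L^2_m$ and some $\lambda_0$ with $\re\lambda_0>0$.
\end{Prop}

\section{The Infinite Nudging Limit for General Observations}\label{sec:lim}

Throughout this section the data are as in Theorem~\ref{thm:B}. We write
\[
w=v-u,\qquad\tw=\tv-u,\qquad r=\tv-v,\qquad F(w)=DB(u)w+B(w,w).
\]
Subtracting \eqref{nse} from \eqref{dr} and applying $\Pi$ gives $\Lambda=\Pi(\nu Aw+F(w))$. Hence
\begin{equation}\label{weq}
\frac{dw}{dt}+\nu Aw=\nu\Pi Aw-(I-\Pi)F(w),\qquad w(0)=(I-\Pi)x,
\end{equation}
where $x=\tv_0-u_0$. Conversely, \eqref{weq} implies $\Pi w\equiv0$, so it is equivalent to \eqref{dr}. Solutions are sought in the space $X_T$ of functions $w\in C([0,T];V^s)\cap C((0,T];V^{s+2-2\eps})$ with
\[
\|w\|_{X_T}=\sup_{0<t\le T}\big(\|w(t)\|_s+t^{1-\eps}\|w(t)\|_{s+2-2\eps}\big)<\infty .
\]
We denote by $\cU x$ the solution of \eqref{weq} with the term $B(w,w)$ omitted; it solves \eqref{lin}.

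We proceed in three steps. The first concerns the limit system alone.

\begin{Prop}\label{prop:wp}
Let $J$ be admissible.
\begin{enumerate}
\item[(a)] For $x\in V^s$, \eqref{weq} has a unique maximal solution, which lies in $X_T$ for all $T<T_*$. The multiplier is continuous on $(0,T_*)$ and is $O(t^{-1+\eps})$ as $t\to0$. It is bounded near $t=0$ if $u_0,w(0)\in V^{s+2}$.
\item[(b)] For each $T$ there are $\delta_T,C_T>0$ such that $\|\cU x\|_{X_T}\le C_T\|x\|_s$ and the following holds. If $\|x\|_s,\|x'\|_s\le\delta\le\delta_T$, the corresponding solutions $w,w'$ exist on $[0,T]$, and
\[
\|w\|_{X_T}+\sup_{t\le T}t^{1-\eps}|\Lambda(t)|\le C_T\|x\|_s,\qquad
\|w-w'-\cU(x-x')\|_{X_T}\le C_T\delta\|x-x'\|_s .
\]
The same constants serve for all translates $u(t_0+\cdot)$, $t_0\ge0$.
\item[(c)] If $J$ is bounded and symmetric on $H$ and $s\le1$, then $T_*=\infty$.
\end{enumerate}
\end{Prop}

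The second step compares the two algorithms.

\begin{Prop}\label{prop:comp}
Let $J$ be admissible, $T<T_*$, and $\beta\in\{0,1-\eps\}$. Suppose that on $(0,T]$
\[
\|v(t)\|_s+|a_0|\le R,\qquad|\Lambda(t)|\le\eta(1+t^{-\beta}),\qquad|a_0|\le\eta,
\]
and that $a_0=0$ if $\beta=0$. There are $C,K>0$, depending only on $\nu,J,s,\eps,R$, with the following property. If $\mu\ge1$ and $\mu^\eps\ge C\eta e^{KT}$, then $\tv$ exists on $[0,T]$ and
\[
\|r(t)-e^{-\mu tJ}a_0\|_s\le\frac{C\eta}\mu e^{Kt}\rho(t),\qquad\rho(t):=1+(t+\mu^{-1})^{-\beta}.
\]
Moreover, \eqref{lower} holds for $0<t_1<t_2\le T$.
\end{Prop}

The third step verifies the hypotheses for concrete observations.

\begin{Prop}\label{prop:ex}
In each of the following cases, $J$ is admissible and the hypotheses of Theorem~\ref{thm:B}\textup{(ii)} hold.
\begin{enumerate}
\item[(a)] $J=P_N$, $s=1$, and $N>C_A^{1/4}\Gr^{1/2}$.
\item[(b)] $J$ is an observation operator that is bounded, symmetric, and nonnegative on $H$, $s\le1$, and $|\varphi|\le h\|\varphi\|$ on $V\cap\ker J$, where $C_L\Gr h<1$. This includes $J=\PP I_h$ with $s<1/2$, where $I_h$ averages over the cells of a square grid of side at most $\pi h$.
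\item[(c)] $J=\PP I_n$, where $I_n$ is trigonometric interpolation on the uniform grid of $(2n+1)^2$ nodes, $1<s<2$, and $\nu n\ge C_s(\sup_t\|u\|_s+\|\tv_0-u_0\|_s)$ with $C_s$ depending only on $s$.
\end{enumerate}
If $I_h$ is bilinear nodal interpolation on a uniform grid, then $\PP I_h$ is admissible for $1<s<3/2$.
\end{Prop}

We first deduce the main results from these propositions.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Existence, uniqueness, and part (i) follow from Propositions~\ref{prop:wp} and~\ref{prop:comp}. One takes $\beta=1-\eps$ in general, and $\beta=0$ for smooth compatible data.

For (ii), use linear stability to choose $T_1$ such that $\|(\cU x)(t)\|_s\le\frac18\|x\|_s$ for all $t\ge T_1$ and all translates of $u$. Let $t_j=t_0+jT_1$, with $t_0$ to be chosen. Start both algorithms at time $t_j$ from the guess $u(t_j)+x$. Denote by $\Phi_j(t)x$ and $\tilde\Phi_j(t)x$ the errors of direct replacement and of nudging at time $t_j+t$.

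Apply Proposition~\ref{prop:wp}(b), and Proposition~\ref{prop:comp} with $\eta=C\|x\|_s$, on an interval of length $2T_1$. We obtain $\delta,C_1>0$, independent of $t_0$ and $j$, such that
\begin{equation}\label{maps}
\|\Phi_j(t)x-\Phi_j(t)x'\|_s\le\tfrac14\|x-x'\|_s,\qquad
\|\tilde\Phi_j(t)x-\Phi_j(t)x\|_s\le\frac{C_1}\mu\|x\|_s
\end{equation}
for $T_1\le t\le2T_1$, $\|x\|_s,\|x'\|_s\le\delta$, and large $\mu$.

Fix $t_0\ge1$ with $\|w(t_0)\|_s\le\delta/2$. By (i), $\|r(t_0)\|_s\le C/\mu\le\delta/2$ for large $\mu$. Since $\Phi_j(t)0=0$, for $\mu\ge4C_1$ induction gives $\|w(t_j)\|_s,\|\tw(t_j)\|_s\le2^{-j}\delta$. Then \eqref{maps} yields
\[
\sup_{[t_{j+1},t_{j+2}]}\|r\|_s\le\tfrac14\|r(t_j)\|_s+\frac{C_1\delta}\mu2^{-j}.
\]
By a second induction, the left side is at most $C2^{-j}/\mu$. For $t\ge1$ and large $\mu$ we also have $\|e^{-\mu tJ}a_0\|_s\le Ce^{-t}/\mu$. Together with (i) on $[0,t_1]$, this proves (ii).
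\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(i), (ii)}]
Take $s=1$ and $\eps=1/4$. Here $a_0=0$ and
\[
\Lambda=P_N\big(B(v,v)-B(u,u)\big),\qquad|\Lambda|\le C_N(\|u\|^2+\|v\|^2).
\]
If $\Lambda=0$ on $[0,T]$, then $v$ solves \eqref{nudge} there, so $\tv=v$. Otherwise \eqref{lower} gives the lower bound. Proposition~\ref{prop:comp} with $\beta=0$ gives the upper bound. If $v$ is bounded in $V$, then $R$ and $\eta$ do not depend on $T$, and we may take $T=\kappa\ln\mu$ with $\kappa<\eps/K$. Part (ii) follows from (i) on $[0,1]$, and from Theorem~\ref{thm:B}(ii) and Proposition~\ref{prop:ex}(a) on $[1,\infty)$.
\end{proof}

It remains to prove the three propositions.

\begin{proof}[Proof of Proposition~\ref{prop:wp}]
Let $[g]_T=\sup_{t\le T}t^{1-\eps}\|g(t)\|_{s-\eps}$ and $\mathcal Dg(t)=\int_0^te^{-\nu(t-\tau)A}g(\tau)\,d\tau$. By \eqref{smooth}, the semigroup maps $V^{s-\eps}$ into $V^s$ with norm $O(t^{-\eps/2})$, and into $V^{s+2-2\eps}$ with norm $O(t^{-1+\eps/2})$. Using also $e^{-Kt}\le(Kt)^{-\eps/4}$, we get
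\begin{equation}\label{duh}
\|\mathcal Dg\|_{X_T}\le CT^{\eps/2}[g]_T,\qquad
\|e^{-Kt}\mathcal Dg\|_{X_T}\le C(T/K)^{\eps/4}[e^{-Kt}g]_T .
\end{equation}
Interpolation gives $\|w(t)\|_{s+1-\eps}\le t^{-(1-\eps)/2}\|w\|_{X_T}$. Since $\Pi:V^{s-2\eps}\to V^{s+2\eps}$ is bounded, \eqref{prod2} and \eqref{ureg} imply
\begin{equation}\label{rhs}
[\Pi Aw]_T+[DB(u)w]_T\le C(1+T)\|w\|_{X_T},\qquad[B(w,w')]_T\le C\|w\|_{X_T}\|w'\|_{X_T}.
\end{equation}
For large $K$, the linear terms on the right of \eqref{weq} therefore define a contraction in the norm $\|e^{-Kt}w\|_{X_T}$. After inverting this linear part, \eqref{weq} takes the form
\[
w=\cU x+\mathcal B(w,w),\qquad\|\cU\|\le C_T,\qquad\|\mathcal B\|\le C_TT^{\eps/2}.
\]
Here $\mathcal B$ is bilinear on $X_T$, and $C_T$ is nondecreasing in $T$ and uniform over translates of $u$. If $4\|\mathcal B\|\|\cU x\|_{X_T}<1$, the contraction principle gives a solution with $\|w\|_{X_T}\le2\|\cU x\|_{X_T}$.

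Taking $x$ small proves (b), because $w-w'-\cU(x-x')=\mathcal B(w-w',w)+\mathcal B(w',w-w')$ and because \eqref{rhs} bounds $\Lambda$. Taking $T$ small proves uniqueness, and existence for a time that depends only on $\|x\|_s$. In particular, $\|w\|_s$ is unbounded if $T_*<\infty$. If $u_0,w(0)\in V^{s+2}$, the same argument applies for small $T$ with all weights $t^{1-\eps}$ removed, so $\Lambda$ is bounded. This proves (a).

In case (c), $\Pi$ is an orthogonal projection in $H$. Testing \eqref{weq} with $w$ for $t>0$ gives
\begin{equation}\label{en}
\frac d{dt}|w|^2+\nu\|w\|^2\le\frac{C_L^2}\nu\|u\|^2|w|^2 .
\end{equation}
Testing with $Aw$ gives $\frac12\frac d{dt}\|w\|^2+\nu|Aw|^2\le\nu|\Pi Aw|^2+|F(w)||Aw|$. Since $\ran\Pi\subset V^s$, we have $|\Pi Aw|\le C\|w\|_{2-s}\le\frac12|Aw|+C|w|$. By \eqref{interp},
\[
|F(w)|\le C\big(\|u\|+|w|^{1/2}\|w\|^{1/2}\big)\|w\|^{1/2}|Aw|^{1/2}.
\]
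Young's inequality now yields
\begin{equation}\label{ens}
\frac d{dt}\|w\|^2\le C\big(1+|w|^2\|w\|^2\big)\|w\|^2 .
\end{equation}
By \eqref{en}, $|w|^2\|w\|^2$ is integrable on bounded intervals. Hence $\|w\|$, and with it $\|w\|_s$, cannot blow up in finite time.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Since $Jv=Ju$, the discrepancy satisfies
\begin{equation}\label{req}
\frac{dr}{dt}+\nu Ar+DB(v)r+B(r,r)=-\mu Jr-\Lambda,\qquad r(0)=a_0 .
\end{equation}
Define
\begin{equation}\label{adef}
a(t)=a_0-\int_0^t(\mu Jr+\Lambda)\,d\tau\in\ran J,\qquad b=r-a,\qquad\bar a=a-e^{-\mu tJ}a_0 .
\end{equation}
Then $\bar a(0)=b(0)=0$, and
\[
\frac{d\bar a}{dt}+\mu J\bar a=-\mu Jb-\Lambda,\qquad
\frac{db}{dt}+\nu Ab=-\nu Aa-DB(v)r-B(r,r).
\]
We work on an interval $[0,T']\subset[0,T]$ on which $\tv$ exists and $\|\bar a\|_s+\|b\|_s\le1$. There $\|r\|_s\le1+CR$.

By admissibility, the norm of $e^{-\mu tJ}$ on $\ran J$ is at most $CE(t)$, where $E(t)=e^{-c\mu t}$ and $c>0$. Since $\ran J$ is a finite-dimensional subspace of $V^{s+2\eps}$, \eqref{prod2} bounds the right side of the equation for $b$ in $V^{s-2+2\eps}$ by $C(|a|+\|b\|_s)$. With $k(t)=t^{-1+\eps}$, and with $*$ denoting convolution on $(0,t)$, Duhamel's formula gives
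\begin{equation}\label{volt}
|\bar a|\le CE*\big(\mu\|b\|_s+|\Lambda|\big),\qquad
\|b\|_s\le Ck*\big(|a_0|E+|\bar a|+\|b\|_s\big).
\end{equation}

Let $\phi\ge0$ be nonincreasing and integrable, and let $\psi$ be either $\rho$ or $1+t^{-\beta}$. Then $\psi$ is nonincreasing and $t^\beta\psi$ is nondecreasing. Chebyshev's integral inequality therefore gives
\begin{equation}\label{cheb}
(\phi*\psi)(t)\le\frac1t\int_0^t\phi\int_0^t\psi\le\frac{\|\phi\|_{L^1}}{1-\beta}\,\psi(t).
\end{equation}
Using \eqref{cheb} for $t\ge1/\mu$ and $E\le1$ for $t\le1/\mu$, we find $E*(1+t^{-\beta})\le C\rho/\mu$. Since $k=t^{-\beta}$ whenever $a_0\ne0$, it follows that
\[
E*|\Lambda|+|a_0|\,k*E\le C\eta\rho/\mu .
\]

Let $\mathfrak a$ and $\mathfrak b$ be the suprema over $[0,T']$ of $|\bar a|/(e^{Kt}\rho)$ and $\|b\|_s/(e^{Kt}\rho)$. Apply \eqref{cheb} in \eqref{volt}, with $\phi=\mu E$ and with $\phi=ke^{-Kt}$. This gives
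\[
\mathfrak a\le C\mathfrak b+\frac{C\eta}\mu,\qquad
\mathfrak b\le CK^{-\eps}(\mathfrak a+\mathfrak b)+\frac{C\eta}\mu,
\]
with $C$ independent of $K$. Fixing $K$ large, we conclude that
\begin{equation}\label{ab}
\|\bar a(t)\|_s+\|b(t)\|_s\le\frac{C'\eta}\mu e^{Kt}\rho(t)\le2C'\eta e^{KT}\mu^{-\eps},\qquad t\le T'.
\end{equation}
If $\mu^\eps\ge4C'\eta e^{KT}$, the right side is at most $1/2$, so by continuity we may take $T'=T$. As $r-e^{-\mu tJ}a_0=\bar a+b$, the upper bound follows.

By \eqref{ab}, $a(t)\to0$ as $\mu\to\infty$ for each $t\in(0,T]$. Thus \eqref{adef} gives $\int_I\mu Jr\,d\tau\to-\int_I\Lambda\,d\tau$ for every interval $I\subset[t_1,t_2]$. Since $\Lambda$ is continuous, this implies \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Projections and symmetric nonnegative operators are admissible. Each estimate below holds for \eqref{weq} and also for \eqref{lin}, so it gives both synchronization and linear stability.

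(a) We use the enstrophy argument of \cite{JT,OT}. Since $w=Q_Nw$, \eqref{interp} gives $\|w\|_{L^\infty}\le C_A^{1/2}N^{-1}|Aw|$. By \eqref{ident},
\[
\frac12\frac d{dt}\|w\|^2+\nu|Aw|^2=(B(w,w),Au)\le\frac\nu2|Aw|^2+\frac{C_A}{2\nu N^2}|Au|^2\|w\|^2 .
\]
By \eqref{avg}, $\|w\|^2$ decays exponentially at the rate $\nu(N^2-C_A\Gr^2N^{-2})>0$.

(b) By \eqref{en} and \eqref{avg}, $|w|^2$ decays exponentially at the rate $\nu(h^{-2}-C_L^2\Gr^2)>0$. Then \eqref{ens} and \eqref{en} give $\|w(t+1)\|^2\le C\int_t^{t+1}\|w\|^2\le C|w(t)|^2$. Time intervals shorter than $1$ are covered by Proposition~\ref{prop:wp}(b).

For cell averages, $I_h$ is an orthogonal projection in $L^2$ whose range lies in $H^\alpha$ for all $\alpha<1/2$. Thus $(J\varphi,\varphi)=\|I_h\varphi\|_{L^2}^2$ on $H$, and the Poincar\'e inequality on each cell gives the required bound on $\ker J$.

(c) Let $S_n$ be the Fourier projection onto $\max_i|k_i|\le n$. The $k$th Fourier coefficient of $I_n\varphi$ is $\sum_{l\in\ZZ^2}\hat\varphi(k+(2n+1)l)$ for these $k$. By the Cauchy--Schwarz inequality, $J$ is therefore bounded on each $V^\alpha$, $\alpha>1$, uniformly in $n$. It is a projection onto $S_nH$. Put $q=(I-S_n)w$. Then $w=(I-J)q$, so $\|w\|_s\le C\|q\|_s$. Also $\frac{dq}{dt}+\nu Aq+(I-S_n)F(w)=0$. By \eqref{prod} and $\|q\|_s\le n^{-1}\|q\|_{s+1}$,
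\[
\frac12\frac d{dt}\|q\|_s^2+\nu\|q\|_{s+1}^2\le\|F(w)\|_{s-1}\|q\|_{s+1}\le\frac Cn\big(\|u\|_s+\|q\|_s\big)\|q\|_{s+1}^2 .
\]
Since $\|q(0)\|_s\le\|\tv_0-u_0\|_s$, the condition on $n$ makes $\|q\|_s$ decrease exponentially. In particular $T_*=\infty$.

Finally, bilinear interpolation is $I_h\varphi=\sum_j\varphi(x_j)\phi(\cdot-x_j)$. The hat function $\phi$ lies in $H^\alpha$ for $\alpha<3/2$, and $\hat\phi\ge0$. Write $J=\Psi\mathcal E$, where $\mathcal E$ is evaluation at the nodes and $\Psi c=\PP\sum_jc_j\phi(\cdot-x_j)$. Let $\PP_k$ be the symbol of $\PP$. The matrix $\mathcal E\Psi$ is symmetric, with
\[
c\cdot\mathcal E\Psi c=\sum_{k\ne0}\hat\phi(k)\Big|\PP_k\sum_jc_je^{-ik\cdot x_j}\Big|^2\ge0,
\]
and this vanishes only if $\Psi c=0$. Since $J\Psi=\Psi(\mathcal E\Psi)$, the range of $\Psi$ is spanned by eigenvectors of $J$ with positive eigenvalues. Hence $J$ is admissible.
\end{proof}

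\begin{Rmk}[Admissibility is necessary]\label{rmk:nec}
Let $J$ be any observation operator, and put $W(\tau)=\tw(\tau/\mu)$. By \eqref{smooth} and \eqref{prod2}, as long as $\tau$ and $\|W\|_s$ stay bounded,
\[
W(\tau)=e^{-\nu\tau A/\mu}x-\int_0^\tau e^{-\nu(\tau-\tau')A/\mu}JW(\tau')\,d\tau'+O(\mu^{-\eps})\quad\text{in }V^s .
\]
Gr\"onwall's inequality gives $W(\tau)\to e^{-\tau J}x$ for each $\tau$. Suppose that for every $x$ there is some $v\in C([0,T];V^s)$ such that $\|\tv(t)-v(t)\|_s\to0$ as $\mu t\to\infty$ with $t\le T$. This is weaker than \eqref{rate}. Then $e^{-\tau J}x$ converges as $\tau\to\infty$, and its limit must lie in $\ker J$. Hence $e^{-\tau J}Jx\to0$ for every $x$, which means that $J$ is admissible.
\end{Rmk}

\begin{Rmk}[$T_*$ can be finite]\label{rmk:blow}
Let $\varphi\in H$ be a trigonometric polynomial for which $\varphi$, $A\varphi$, and $B(\varphi,\varphi)$ are linearly independent. Let $J$ be a bounded projection in $H$ onto the span of $A\varphi-\varphi$ and $B(\varphi,\varphi)+\varphi$, with $J\varphi=0$. For $u=f=0$, the field $v=\alpha(t)\varphi$ solves \eqref{dr} when $\alpha'=\alpha^2-\nu\alpha$. It blows up if $\alpha(0)>\nu$.
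\end{Rmk}

\begin{Rmk}
Some questions are not settled here. We do not know whether the solution of \eqref{drN} is always bounded in $V$ when $N$ is small, so boundedness remains a hypothesis in the last claim of Theorem~\ref{thm:A}(i). For bilinear interpolation we have verified admissibility but not linear stability. Piecewise constant interpolation of nodal values is not an observation operator in our sense.
\end{Rmk}

\section{Loss of Uniformity Below the Threshold}\label{sec:fail}

We now prove Theorem~\ref{thm:A}(iii). Write $P=P_N$ and $Q=Q_N$. Spaces are complexified when spectra are discussed. A real field $U\in V^2$ is a steady solution for the force $f_U=\nu AU+B(U,U)$. Set
\[
L=\nu A+DB(U),\qquad M=-QL|_{QH},\qquad S(\ell)=\nabla\ell+(\nabla\ell)^T .
\]
Integration by parts gives $L^*\ell=\nu A\ell-\PP[S(\ell)U]$. The operator $DB(U):V\to H$ has norm at most $C\|U\|_2$. Hence $M$, with domain $QV^2$, has compact resolvent and generates an analytic semigroup.

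Suppose that $\sigma>0$ and that $M$ has no spectrum on the lines $\re\lambda=\pm\sigma$. Let $\cP_+$ and $\cP_-$ be its spectral projections for $\re\lambda>\sigma$ and $\re\lambda<-\sigma$. Both $\cP_+$ and $I-\cP_-$ have finite rank, and they depend continuously on $U\in V^2$. We call $U$ \emph{transversal} if, for some such $\sigma$,
\begin{equation}\label{trans}
\cP_+QLPL\cP_-\ne0 .
\end{equation}
This says that a decaying mode feeds a growing mode by way of the observed modes. Direct replacement suppresses this interaction, whereas nudging only reduces it by a factor $\mu^{-1}$.

\begin{Prop}\label{prop:esc}
If $U$ is a transversal trigonometric polynomial, $u\equiv U$, and $f=f_U$, then there is $\tv_0\in U+QV$ such that $v\to U$ exponentially in $V$ and \eqref{fail} holds.
\end{Prop}

\begin{Prop}\label{prop:unst}
For every $N\ge1$ there is a smooth real $U\in H$, with $|f_U|\le C\nu^2N^2$ for an absolute constant $C$, such that
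\begin{equation}\label{eig}
M^*\ell=\lambda\ell,\qquad\re\lambda>0,\qquad PL^*\ell\ne0
\end{equation}
for some $\lambda$ and some $\ell\in QV^2$.
\end{Prop}

\begin{Lem}\label{lem:gen}
A smooth $U$ satisfying \eqref{eig} is a limit in $V^2$ of transversal trigonometric polynomials.
\end{Lem}

Since $U\mapsto f_U$ is continuous from $V^2$ to $H$, these three statements imply Theorem~\ref{thm:A}(iii). Proposition~\ref{prop:unst} is proved in Appendix~\ref{app}.

\begin{proof}[Proof of Lemma~\ref{lem:gen}]
Transversality is an open condition in $V^2$, so it suffices to approximate $U$ by transversal elements of $V^2$. Choose $\sigma\in(0,\re\lambda)$ so that the two lines avoid the spectrum. By \eqref{eig}, $PL^*\cP_+^*\ne0$, and this persists near $U$.

Let $k_j=4^j(1,0)$ for even $j$ and $k_j=4^j(1,1)$ for odd $j$. Put $n_j=k_j^\perp/|k_j|$ and
\[
U_1=\sum_{j\ge1}|k_j|^{-3}n_j\cos(k_j\cdot x)\in V^2 .
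\]
We claim that $\PP[S(\xi)U_1]\notin V^3$ for every nonzero $\xi\in PH$. Some Fourier coefficient $\hat S(l)$ of $S(\xi)$ is a nonzero symmetric trace-free matrix. Its quadratic form cannot vanish at both $(0,1)$ and $(-1,1)$. As $j\to\infty$, the coefficient of $\PP[S(\xi)U_1]$ at $k_j+l$ has modulus
\[
\tfrac12|k_j|^{-3}\big(|n_j\cdot\hat S(l)n_j|+o(1)\big).
\]
This is at least $c|k_j|^{-3}$ for infinitely many $j$, which proves the claim.

Now let all operators refer to $U'=U+\tau U_1$, with $\tau\ne0$ small. Take $\xi\ne0$ in the range of $PL^*\cP_+^*$. If \eqref{trans} fails, then taking adjoints shows that $QL^*\xi\in\ker\cP_-^*$. This kernel is a finite-dimensional $M^*$-invariant subspace of $V^2$. Each of its elements $\varphi$ satisfies
\[
\nu A\varphi=-M^*\varphi+Q\PP[S(\varphi)U']\in V,
\]
and so lies in $V^3$. Thus $QL^*\xi\in V^3$. Since $\xi$ and $U$ are smooth, this contradicts the claim.
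\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:esc}]
Let $Y=V^{3/2}$, so that $B:Y\times Y\to H$ is bounded. The standard dichotomy estimates \cite[Section 1.5]{H} give $d>0$ such that, for $t>0$ and in the operator norm from $QH$ to $Y$,
\begin{equation}\label{dich}
\begin{aligned}
\|e^{tM}\cP_-\|&\le Ct^{-3/4}e^{-(\sigma+d)t},&\|e^{-tM}(I-\cP_-)\|&\le Ce^{(\sigma-d)t},\\
\|e^{tM}(I-\cP_+)\|&\le Ct^{-3/4}e^{(\sigma-d)t},&\|e^{-tM}\cP_+\|&\le Ce^{-(\sigma+d)t}.
\end{aligned}
\end{equation}

\emph{Step 1: the initial state.} Define the real operator
\[
X=\int_0^\infty e^{-tM}\cP_+QLPL\,e^{tM}\cP_-\,dt .
\]
Integrating the time derivative of the integrand gives $MX-XM=\cP_+QLPL\cP_-$ on $QV^2$. Hence $X\ne0$, and we fix a real $\phi=\cP_-\phi\in QV^2$ with $|X\phi|=1$. By \eqref{dich}, for small $\delta>0$ the Lyapunov--Perron equation
\[
w(t)=\delta e^{tM}\phi-\int_0^te^{(t-\tau)M}\cP_-QB(w,w)\,d\tau+\int_t^\infty e^{(t-\tau)M}(I-\cP_-)QB(w,w)\,d\tau
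\]
can be solved by contraction in the norm $\sup_te^{\sigma t}\|w(t)\|_Y$. The solution satisfies
\[
\|w(t)-\delta e^{tM}\phi\|_Y\le C\delta^2e^{-\sigma t}.
\]
Here and below, $C$ is independent of $\delta$, $\mu$, and $T$. Set $\tv_0=U+w(0)$. Then $v=U+w$ is the direct-replacement solution, and it converges to $U$ exponentially. Its multiplier $\Lambda=P(Lw+B(w,w))$ satisfies
\begin{equation}\label{Lam}
|\Lambda(t)|\le C\delta,\qquad|\Lambda(t)-\delta PLe^{tM}\phi|\le C\delta^2 .
\end{equation}

\emph{Step 2: an upper bound for the discrepancy.} Let $\mu\ge1/\delta$, and let $T$ be any time such that $\|r\|_Y\le\delta$ on $[0,T]$. Put
\[
Z=\sup_{[0,T]}e^{-\sigma t}\|r(t)\|_Y,\qquad\zeta=e^{-\sigma T}|r(T)|,\qquad y(t)=-\int_0^te^{-\mu(t-\tau)}\Lambda(\tau)\,d\tau .
\]
Then $|y|\le C\delta/\mu$. The low-mode part of \eqref{req} gives $|Pr-y|\le C\mu^{-1}Ze^{\sigma t}\le C\delta Ze^{\sigma t}$. Hence $z=Qr$ satisfies
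\[
\frac{dz}{dt}=Mz-QLy+g,\qquad z(0)=0,\qquad|g(t)|\le C\delta Ze^{\sigma t},
\]
where $g=-QL(Pr-y)-Q(DB(w)r+B(r,r))$. We integrate $(I-\cP_+)z$ forward from $0$, and $\cP_+z$ backward from $T$:
\begin{equation}\label{back}
\cP_+z(t)=e^{(t-T)M}\cP_+z(T)+\int_t^Te^{(t-\tau)M}\cP_+(QLy-g)\,d\tau .
\end{equation}
By \eqref{dich}, $Z\le C(\zeta+\delta/\mu+\delta Z)$. For small $\delta$, therefore,
\begin{equation}\label{Z}
Z\le C(\zeta+\delta/\mu).
\end{equation}

\emph{Step 3: a lower bound.} Setting $t=0$ in \eqref{back} and using \eqref{Z}, we obtain
\[
\Big|\int_0^\infty e^{-\tau M}\cP_+QL\,\mu y(\tau)\,d\tau\Big|\le C\big(\mu\zeta+\delta^2+\delta e^{-\sigma T}\big),
\]
where the last term accounts for $\tau>T$. The left side does not depend on $T$. As $\mu\to\infty$, $\mu y(\tau)\to-\Lambda(\tau)$ boundedly for $\tau>0$. By \eqref{Lam} and $|X\phi|=1$, the left side tends to a limit that is at least $\delta-C\delta^2$.

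Fix $\delta$ small and then $T_0$ large. For all large $\mu$ and every $T\ge T_0$ as in Step 2, we conclude that $\delta/\mu\le C\zeta$. Since $|r(T)|\le\delta$, this and \eqref{Z} give
\begin{equation}\label{exit}
e^{\sigma T}\le C\mu,\qquad\|r(T)\|_Y\le e^{\sigma T}Z\le C|r(T)| .
\end{equation}

Let $T_\mu$ be the supremum of the times $T$ allowed in Step 2. By Theorem~\ref{thm:B}(i) with $s=3/2$, we have $T_\mu\ge T_0$ for large $\mu$. The first bound in \eqref{exit} shows that $T_\mu\le\sigma^{-1}\ln(C\mu)$. Hence $\|r(T_\mu)\|_Y=\delta$, and the second bound gives $|r(T_\mu)|\ge\delta/C$. This proves \eqref{fail}.
\end{proof}

\appendix
\section{Unstable Steady States: Proof of Proposition~\ref{prop:unst}}\label{app}

For large $N$, we shrink the vortex of Proposition~\ref{prop:vishik} to a size that is a small multiple of $1/N$. The following standard perturbation argument is used twice.

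\begin{Lem}\label{lem:pers}
Let $\mathcal T_j,\mathcal T$ be analytic families of compact operators on $\{\re\lambda>0\}$, with $\mathcal T_j\to\mathcal T$ in norm, locally uniformly. Suppose that $I+\mathcal T$ is invertible at some point, but not at $\lambda_0$. Then each neighborhood of $\lambda_0$ contains, for all large $j$, a point at which $I+\mathcal T_j$ has a nontrivial kernel.
\end{Lem}

\begin{proof}
By the analytic Fredholm theorem, $I+\mathcal T$ is invertible on every small circle about $\lambda_0$. On such a circle the inverses of $I+\mathcal T_j$ are uniformly bounded for large $j$. If they existed throughout the disc for infinitely many $j$, the maximum principle would bound them at $\lambda_0$. Then $I+\mathcal T(\lambda_0)$ would be injective, hence invertible.
\end{proof}

\emph{Step 1: adding viscosity.} As in \cite{ABC}, we treat the Laplacian as a perturbation. For $\theta\ge0$ and $\re\lambda>0$, the operator $\mathcal R_\theta(\lambda)=(\lambda+\bar U\cdot\nabla-\theta\Delta)^{-1}$ on $L^2_m$ has norm at most $1/\re\lambda$. The flow of $\bar U$ is a differential rotation, so its derivatives grow polynomially in time. Hence $\mathcal R_0g\in H^2$ for smooth, compactly supported $g\in L^2_m$, and
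\[
\mathcal R_\theta g-\mathcal R_0g=\theta\mathcal R_\theta\Delta\mathcal R_0g\to0\qquad\text{as }\theta\to0 .
\]
Since $\mathcal K$ is compact, $\mathcal R_\theta\mathcal K\to\mathcal R_0\mathcal K$ in norm, locally uniformly in $\lambda$.

By Proposition~\ref{prop:vishik} and Lemma~\ref{lem:pers}, the instability persists for some $\theta>0$. Put $U_*=\bar U/\theta$. There are then $\lambda_*$ with $\re\lambda_*>0$ and a nonzero $\omega\in L^2_m$ such that
\begin{equation}\label{visc}
(\lambda_*-\Delta)\omega+U_*\cdot\nabla\omega+W\cdot\nabla\curl U_*=0,\qquad W=\mathrm{BS}[\omega].
\end{equation}
After rescaling, we may assume that $U_*$ is supported in the unit disc $D$.

\emph{Step 2: passing to the torus and removing low modes.} For a vector field $\phi\in L^2(D)$, let $\Sigma_\phi=U_*\otimes\phi+\phi\otimes U_*$. Using the Leray projection on $\RR^2$, define
\[
\mathcal T(\lambda)\phi=\big[(\lambda-\Delta)^{-1}\PP\dv\Sigma_\phi\big]\big|_D .
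\]
This is an analytic family of compact operators on $L^2(D)$, and it tends to zero as $\lambda\to+\infty$. By \eqref{visc}, the field $-(\lambda_*-\Delta)^{-1}\PP\dv\Sigma_W$ has curl $\omega$. It is $m$-fold symmetric, divergence-free, and in $H^1$, so it equals $W$. Thus $W|_D$ is a nonzero element of the kernel of $I+\mathcal T(\lambda_*)$.

For $R\ge1$ and $\delta>0$, define $\mathcal T_{R,\delta}$ by the same formula on the torus $\RR^2/2\pi R\ZZ^2$, with the frequencies $|k|\le\delta$ removed. In terms of Fourier transforms on $\RR^2$,
\[
(\mathcal T_{R,\delta}(\lambda)\phi,\psi)=\frac1{(2\pi R)^2}\sum_{k\in R^{-1}\ZZ^2,\ |k|>\delta}\frac{i\,\PP_k\hat\Sigma_\phi(k)k\cdot\overline{\hat\psi(k)}}{\lambda+|k|^2},
\]
while $(\mathcal T(\lambda)\phi,\psi)$ is the corresponding integral over $\RR^2$.

Let $\phi,\psi$ be unit vectors, and let $\lambda$ range over a compact set. By Parseval's identity, the region $|k|>K$ contributes $O(1/K)$ to both the sum and the integral. On $|k|\le K$ the summand is uniformly Lipschitz, because $\Sigma_\phi$ and $\psi$ are supported in $D$ and $k\mapsto k_i\PP_k$ is Lipschitz. The omitted frequencies contribute $O(\delta^3)$. Hence $\mathcal T_{R,\delta}\to\mathcal T$ in norm, locally uniformly, as $(1/R,\delta)\to0$.

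By Lemma~\ref{lem:pers}, we can fix $\delta>0$ such that, for all large $R$, the operator $I+\mathcal T_{R,\delta}(\lambda_R)$ has a nontrivial kernel for some $\lambda_R$ with $|\lambda_R-\lambda_*|\le\frac12\re\lambda_*$. The formula defining $\mathcal T_{R,\delta}$ extends a kernel element to the whole torus, where it is an eigenfunction of the truncated linearization about $U_*$. Now set
\[
R=N/\delta,\qquad U(x)=\nu RU_*(Rx),
\]
extended periodically from $[-\pi,\pi]^2$. Being divergence-free with compact support, $U_*$ has zero mean, so $U\in H$. By scaling, $M$ has the eigenvalue $\nu R^2\lambda_R$, and $|f_U|\le C\nu^2R^2=C\delta^{-2}\nu^2N^2$.

\emph{Step 3: coupling to the observed modes.} Let $\ell$ be an eigenvector of $M^*$ for the conjugate eigenvalue. Suppose that $PL^*\ell=0$ along a sequence $N\to\infty$. Then $\ell$ is an eigenvector of the full operator $-L^*$. In the rescaled variables,
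\[
g_R:=(\bar\lambda_R-\Delta)\curl\ell=\curl[S(\ell)U_*].
\]
The first expression shows that $g_R\ne0$, that $\|\nabla\ell\|_{H^2}\le C\|g_R\|_{L^2}$, and that $\hat g_R(k)=0$ for $k\in R^{-1}\ZZ^2$ with $|k|\le\delta$. The second shows that $g_R$ is supported in $D$ and that $\|g_R\|_{H^1}\le C\|\nabla\ell\|_{H^2}$. The constants do not depend on $R$.

Normalize $\|g_R\|_{L^2}=1$. By Rellich's theorem, a subsequence converges in $L^2(D)$ to some $g\ne0$, and $\hat g$ vanishes on $|k|\le\delta$. This is impossible, because $\hat g$ is entire. Hence \eqref{eig} holds for all $N\ge N_0$, where $N_0\ge1$ is an absolute constant.

\emph{Step 4: the range $1\le N\le N_0$.} Here we use a Kolmogorov flow and the continued fractions of Meshalkin and Sinai \cite{MS}. Fix an integer $K>N_0$. For $\Gamma>0$, put
\[
U=2\nu\Gamma\sin(Kx_1+Kx_2)\,(-1,1),\qquad k_n=(nK-1,nK),\qquad\vartheta_n=1-\frac{2K^2}{|k_n|^2}.
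\]
Then $\vartheta_0,\vartheta_1<0$, and $\vartheta_n>0$ for $n\ge2$. Let $\mathsf e_n\in H$ be the field with curl $e^{ik_n\cdot x}$. Since $\curl DB(U)\varphi=U\cdot\nabla(1+2K^2\Delta^{-1})\curl\varphi$, we have
\begin{equation}\label{chain}
\nu^{-1}L\mathsf e_n=|k_n|^2\mathsf e_n+\Gamma\vartheta_n(\mathsf e_{n+1}-\mathsf e_{n-1}).
\end{equation}
Because $|k_0|\le N<|k_n|$ for $n\ge1$, the closed span $H_+$ of $\{\mathsf e_n\}_{n\ge1}$ is invariant under $M$ and $M^*$. The field $\sum_{n\ge1}\vartheta_n^{-1}z_n\mathsf e_n$ is an eigenvector of $M$ with eigenvalue $\nu\lambda$ if $z_n$ decays rapidly and
\[
\alpha_nz_n+z_{n-1}-z_{n+1}=0\quad(n\ge1),\qquad z_0=0,\qquad\alpha_n=\frac{\lambda+|k_n|^2}{\Gamma\vartheta_n}.
\]

For $\lambda\ge0$ and $n\ge2$, the $\alpha_n$ are positive and tend to infinity. The continued fractions $\chi_n=1/(\alpha_n+\chi_{n+1})$ therefore converge, depend continuously on $\lambda$, and satisfy $0<\chi_n<1/\alpha_n$. The sequence $z_1=1$, $z_n=-\chi_nz_{n-1}$ decays rapidly, and it solves the recurrence provided that $\alpha_1+\chi_2=0$.

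As $\lambda\to\infty$, we have $\alpha_1+\chi_2\to-\infty$. At $\lambda=0$, write $\alpha_n=c_n/\Gamma$, so that
\[
\frac1{\Gamma\chi_n}=\frac{c_n}{\Gamma^2}+\frac1{c_{n+1}+\Gamma\chi_{n+2}} .
\]
Iterating gives $\liminf_{\Gamma\to\infty}\Gamma\chi_2\ge c_3+c_5+\dots=\infty$. Thus $\alpha_1+\chi_2>0$ at $\lambda=0$ for some $\Gamma$ depending only on $K$, and there is a root $\lambda>0$.

Let $\ell\in H_+$ be an eigenvector of $M^*$ with eigenvalue $\nu\lambda$. By \eqref{chain}, the numbers $\ell_n=(\ell,\mathsf e_n)$ obey a three-term recurrence with $\ell_0=0$, so $\ell_1\ne0$. Therefore $(L^*\ell,\mathsf e_0)=\nu\Gamma\vartheta_0\ell_1\ne0$, which gives \eqref{eig}. Finally, $|f_U|/\nu^2$ is an absolute constant. \qed

\end{document}
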